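\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cu}{\mathcal U}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\Col}{\mathcal C}
\newcommand{\pt}{\partial_t}
\newcommand{\upto}{\uparrow}
\newcommand{\downto}{\downarrow}
\newcommand{\thin}{\text{-thin}}
\newcommand{\thick}{\text{-thick}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}

\title{\sc Finite-time degeneration of the Teichm\"uller harmonic map flow: a short proof}
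\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rupflin and Topping showed that the Teichm\"uller harmonic map flow can be continued past a finite-time degeneration of the domain, and they located the energy that disappears at such a time. We give a shorter proof of both theorems, without assuming their convergence theory for horizontal curves of metrics. The main step is a single local energy estimate whose cut-off is allowed to move with the injectivity radius.
\end{abstract}

\section{Introduction}

The Teichm\"uller harmonic map flow, introduced by Rupflin and Topping \cite{RT}, lowers the energy of a map from a surface by moving the map and the domain metric together. Its stationary points are constant maps and branched minimal immersions. If the domain has genus at least two, the metric might pinch in finite time, and in \cite{RTglobal} the same authors analysed this event for arbitrary closed targets. The purpose of this paper is to give a simpler proof of their main results.

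Let $M$ be a closed oriented surface of genus $\gamma\geq2$, let $(N,g_N)$ be a closed Riemannian manifold, and fix $\eta>0$. For a map $u:M\to N$ and a hyperbolic metric $g$ on $M$, put $E(u,g)=\frac12\int_M|du|_g^2\,dv_g$. The flow is
\begin{equation}\label{flow}
\pt u=\tau_g(u),\qquad \pt g=\frac{\eta^2}{4}\operatorname{Re}P_g(\Phi(u,g)).
\end{equation}
Here $\tau_g(u)$ is the tension field, $\Phi(u,g)$ is the Hopf differential, and $P_g$ is the $L^2$ projection onto the holomorphic quadratic differentials. Along a smooth solution, $E(t):=E(u(t),g(t))$ satisfies
\begin{equation}\label{dissipation}
-E'(t)=\|\pt u\|_{L^2}^2+\eta^{-2}\|\pt g\|_{L^2}^2
=\|\tau_g(u)\|_{L^2}^2+\frac{\eta^2}{32}\|P_g(\Phi(u,g))\|_{L^2}^2 .
\end{equation}
For a solution on $[0,T)$ with $T<\infty$ we write
\[
E(T):=\lim_{t\upto T}E(t),\qquad D(t):=(T-t)\big(E(t)-E(T)\big),\qquad
\mu_t:=\tfrac12|du(t)|^2_{g(t)}\,dv_{g(t)} .
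\]
Thus $\mu_t(\Omega)$ is the energy in $\Omega$ at time $t$. The $\delta$-thin part of a surface is the set $\{\inj<\delta\}$, and the $\delta$-thick part is its complement. A \emph{bubble} is a nonconstant harmonic map $S^2\to N$; every bubble is a branched minimal sphere.

\subsection{Continuation of the flow}

On the sphere and the torus the flow has global weak solutions \cite{Struwe85,DLL}. For $\gamma\geq2$ a weak solution exists until the injectivity radius tends to zero \cite{Rup}, and it is smooth apart from finitely many times. Degeneration in finite time is impossible if $N$ has no bubbles \cite{RTnonpos}, while it does occur for a version of the flow on cylinders \cite{RR}. The first theorem describes the limit at such a degeneration. Statement numbers from \cite{RTglobal} refer to its arXiv version.

\begin{thm}[{\cite[Theorem 1.1]{RTglobal}}]\label{thm:conv}
Let $(u,g)$ be a smooth solution of \eqref{flow} on $[0,T)$, where $T<\infty$ and $\liminf_{t\upto T}\inj_{g(t)}(M)=0$.
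\begin{enumerate}
\item The set $F:=\{p\in M:\liminf_{t\upto T}\inj_{g(t)}(p)=0\}$ is closed, and both $F$ and $\cu:=M\setminus F$ are nonempty. As $t\upto T$, the metrics $g(t)$ converge smoothly locally on $\cu$ to a complete hyperbolic metric $h$ of finite area with cusp ends. Conformally, $(\cu,h)$ is a finite disjoint union of closed Riemann surfaces $M_i$, each of genus less than $\gamma$, with finitely many points removed.
\item Let $S$ be the set of $p\in\cu$ for which there is $\varepsilon>0$ with $\limsup_{t\upto T}\mu_t(W)\geq\varepsilon$ for every neighbourhood $W$ of $p$. Then $S$ is finite. The maps $u(t)$ converge smoothly locally on $\cu\setminus S$, and weakly in $H^1_{loc}(\cu)$, to a map $\bar u\in H^1(\cu,h,N)$, and $\bar u$ extends to maps $u_i\in H^1(M_i,N)$.
\end{enumerate}
\end{thm}

The flow can now be restarted from $u_i$ on each $M_i$, using a conformal metric of constant curvature. On spheres, a canonical choice of this metric is made in \cite{RTglobal} by means of Ricci flow. Since the genus drops, finitely many restarts produce a global solution. We leave this use of Theorem \ref{thm:conv} unchanged.

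\subsection{No loss of energy at degenerating collars}

The next two results compare the flow before time $T$ with its limit. The first concerns the domain.

\begin{prop}[{\cite[Proposition 1.3]{RTglobal}}]\label{prop:collars}
In the setting of Theorem \ref{thm:conv}, $\inj_{g(t)}$ converges uniformly on $M$ to the continuous function $\ci$ that equals $\inj_h$ on $\cu$ and $0$ on $F$. The set $F$ has $k$ components $F_j$, where $1\leq k\leq3(\gamma-1)$, and $(\cu,h)$ has $2k$ punctures.

There are $\delta_0\in(0,\arsinh1)$ and $t_0<T$ such that, for $t\in[t_0,T)$, exactly $k$ simple closed geodesics $\sigma_j(t)$ of $g(t)$ are shorter than $2\delta_0$. Their lengths satisfy
\begin{equation}\label{lengths}
\ell_j(t)\leq C(\eta,\gamma)\,D(t).
\end{equation}
For $\delta\leq\delta_0$, the $\delta$-thin part of $(M,g(t))$ is the disjoint union of the cylinders $\Col_j(t,\delta)$ about the $\sigma_j(t)$ given, with $\ell=\ell_j(t)$, by
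\begin{equation}\label{cylinder}
\begin{gathered}
\big((-X,X)\times S^1,\ \rho^2(ds^2+d\theta^2)\big),\\
\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad
X=\frac{2\pi}{\ell}\arccos\frac{\sinh(\ell/2)}{\sinh\delta}.
\end{gathered}
\end{equation}
The cylinder is empty if $\ell\geq2\delta$. For fixed $\delta$ and $t$ close to $T$ we have $F_j\subset\Col_j(t,\delta)$.
\end{prop}

\begin{thm}[{\cite[Theorem 1.4]{RTglobal}}]\label{thm:bubbles}
In the setting of Theorem \ref{thm:conv} there are times $t_n\upto T$ with
\begin{equation}\label{goodtimes}
(T-t_n)^{1/2}\big[\|\tau_g(u)\|_{L^2}+\|P_g(\Phi(u,g))\|_{L^2}\big](t_n)\to0
\end{equation}
for which the following statements hold.
\begin{enumerate}
\item At each $p\in S$ the maps $u(t_n)$ form finitely many bubbles $\omega_{p,l}$, all at scales $o((T-t_n)^{1/2})$. For every $\nu>0$,
\begin{equation}\label{balls}
\begin{aligned}
\lim_{R\downto0}\lim_{t\upto T}\mu_t(B_h(p,R))
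&=\lim_{R\downto0}\lim_{t\upto T}\mu_t(B_{g(t)}(p,R))\\
&=\lim_{t\upto T}\mu_t\big(B_{g(t)}(p,\nu(T-t)^{1/2})\big)=\sum_lE(\omega_{p,l}).
\end{aligned}
\end{equation}
If $\Omega\subset\subset\cu$ is a Borel set with $S$ in its interior, then
\begin{equation}\label{compactsets}
\lim_{t\upto T}\mu_t(\Omega)=E(\bar u,h,\Omega)+\sum_{p,l}E(\omega_{p,l}).
\end{equation}
Moreover $E_{thick}:=\lim_{\delta\downto0}\lim_{t\upto T}\mu_t(\delta\thick(\cu,h))$ satisfies
\begin{equation}\label{thick}
E_{thick}=E(\bar u,h,\cu)+\sum_{p,l}E(\omega_{p,l})
=\sum_iE(u_i,M_i)+\sum_{p,l}E(\omega_{p,l}).
\end{equation}
\item The remaining energy $E_{thin}:=E(T)-E_{thick}$ satisfies
\begin{equation}\label{thin}
\begin{aligned}
E_{thin}&=\lim_{t\upto T}\mu_t\big([T-t]\thin(M,g(t))\big)\\
&=\lim_{K\to\infty}\liminf_{t\upto T}\mu_t\big([KD(t)]\thin(M,g(t))\big).
\end{aligned}
\end{equation}
\item On each cylinder $\Col_j(t_n,(T-t_n)^{1/2})$, equipped with $g_0=ds^2+d\theta^2$, we have $\|\tau_{g_0}(u(t_n))\|_{L^2}\to0$, and the maps $u(t_n)$ converge to a full bubble branch in the sense recalled below.
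\end{enumerate}
\end{thm}

Bubbles are extracted with the classical compactness theorem on a fixed domain. Its energy identity is due to Ding and Tian \cite{DT}; see also \cite{Struwe85,QT,LW}, and \cite[Theorem 1.5]{HRT} for this formulation.

\begin{thm}\label{thm:classical}
Let $\Sigma$ be the flat unit disc or the flat cylinder $\R\times S^1$. Let $w_n$ be smooth maps into $N$, defined on open sets that exhaust $\Sigma$, with bounded energy and $\|\tau(w_n)\|_{L^2}\to0$. Then a subsequence converges to a harmonic map $w_\infty$, weakly in $H^1_{loc}(\Sigma)$ and strongly in $H^2_{loc}(\Sigma\setminus Z)$, where $Z$ is finite. At each $z\in Z$ there is a finite nonempty collection of bubbles $\omega_l$, obtained as weak $H^1_{loc}(\R^2)$ limits of $w_n(a_n^l+\lambda_n^l\,\cdot)$ with $a_n^l\to z$ and $\lambda_n^l\to0$. No bubble is counted twice, that is,
\[
\frac{\lambda_n^l}{\lambda_n^m}+\frac{\lambda_n^m}{\lambda_n^l}+\frac{|a_n^l-a_n^m|^2}{\lambda_n^l\lambda_n^m}\to\infty\qquad(l\neq m).
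\]
If $W\subset\subset\Sigma$ is a neighbourhood of $z$ with $\overline W\cap Z=\{z\}$, then
$E(w_n,W)\to E(w_\infty,W)+\sum_lE(\omega_l)$.
\end{thm}

We call such a limit \emph{nontrivial} if $w_\infty$ is nonconstant or $Z\neq\emptyset$. Following \cite{HRT}, maps $w_n$ on $(-X_n,X_n)\times S^1$ \emph{converge to a full bubble branch} if there are sequences $-X_n=s_n^0<\dots<s_n^{\bar m}=X_n$, whose gaps tend to infinity, with two properties. First, for $0<m<\bar m$ the translates $w_n(s_n^m+\cdot\,,\cdot)$ converge as in Theorem \ref{thm:classical} to a nontrivial limit. Second, the cylinders in between are mapped near curves: for $1\leq m\leq\bar m$,
\begin{equation}\label{curves}
\lim_{a\to\infty}\limsup_{n\to\infty}\ \sup_{s_n^{m-1}+a<s<s_n^m-a}\osc(w_n;\{s\}\times S^1)=0.
\end{equation}

The central difficulty in Theorem \ref{thm:bubbles} is \eqref{thin}. A piece of the map can enter the thin part without moving, because the injectivity radius changes beneath it. In \cite{RTglobal} this is handled by fixing a cut-off at a time close to $T$ and proving that the later metrics have already settled on its support. That argument rests on the quantitative convergence theorem for horizontal curves in \cite{RThor}. We let the cut-off move instead, by taking it to be a function of $\inj_{g(t)}$. The motion contributes a term of the same size as one that is already in the local energy estimate, so no comparison of metrics on shrinking scales is needed. The outcome is the following statement, which locates the energy lost down the collars and at the points of $S$ in the same way.

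\begin{prop}\label{prop:key}
In the setting of Theorem \ref{thm:conv} there is a finite measure $\mu$ on $\cu$ such that $\int\varphi\,d\mu_t\to\int\varphi\,d\mu$ for all $\varphi\in C_c(\cu)$. For $t\in[0,T)$, $\lambda\in(0,1]$ and $p\in\cu$,
\begin{align}
\big|\mu_t\big(\lambda^2\thick(M,g(t))\big)-\mu(\cu)\big|
&\leq E(t)-E(T)+C\frac{D(t)^{1/2}}{\lambda}+\zeta(\lambda),\label{key1}\\
\big|\mu_t(B_h(p,\lambda))-\mu(\{p\})\big|
&\leq E(t)-E(T)+C_p\frac{D(t)^{1/2}}{\lambda}+\zeta_p(\lambda).\label{key2}
\end{align}
Here $C$ and $C_p$ do not depend on $t$ or $\lambda$, and $\zeta(\lambda),\zeta_p(\lambda)\to0$ as $\lambda\downto0$.
\end{prop}

Two other parts of the proof also become shorter. The genus bound and the number of punctures come from counting area, since the flow preserves the area form. Smooth convergence away from $S$ comes from one blow-up argument, which replaces the $H^2$ estimate and the Gronwall argument for $\pt u$ in \cite{RTglobal}. Our external inputs are classical hyperbolic geometry, linear regularity theory, the gap and removability theorems of Sacks and Uhlenbeck, and Theorem \ref{thm:classical}. No result of \cite{RTglobal} or \cite{RThor} is assumed.

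Several ideas are taken from earlier work. The two velocity bounds in Lemma \ref{lem:r} are due to Rupflin and Topping \cite{RThor}. We follow the plan of their proof, with a displacement formula in place of the case analysis on collars; see \cite{BW,Wu} for related bounds that are independent of the genus. Cut-offs depending on the conformal factor of a collar appear in the weighted energy estimates of \cite[Section 5]{RTnonpos}. The use of local energy at the scale $(T-t)^{1/2}$ comes from \cite{Top}, and the rescalings of the tension field are those of \cite{Top,RTglobal}. The choice of points in the blow-up is the usual one \cite{Sch,Struwe88}. The extraction of a full bubble branch is the soft part of \cite[Theorem 1.9]{HRT}, and we include its short proof.

Section \ref{sec:metric} treats the metric, and proves part 1 of Theorem \ref{thm:conv} and Proposition \ref{prop:collars}. Section \ref{sec:energy} proves Proposition \ref{prop:key}. Section \ref{sec:thick} gives part 2 of Theorem \ref{thm:conv} and part 1 of Theorem \ref{thm:bubbles}, and Section \ref{sec:thin} gives the remaining two parts.

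\section{Analysis of the metric}\label{sec:metric}

We use three classical facts; see \cite[\S7.35]{Bea}, \cite[Chapter 4]{Bus} and \cite[Chapter IV]{Hum}.
\begin{itemize}
\item[(H1)] A translation $\alpha$ of the hyperbolic plane, with axis $A$ and translation length $\ell$, satisfies
$\sinh\frac12d(y,\alpha y)=\sinh(\ell/2)\cosh d(y,A)$.
\item[(H2)] A complete connected oriented hyperbolic surface of finite area is conformally a closed Riemann surface, of genus $\gamma'$ say, with $n\geq0$ punctures. Its ends are cusps, and its area is $2\pi(2\gamma'-2+n)\geq2\pi$.
\item[(H3)] For $\delta<\arsinh1$, the $\delta$-thin part of such a surface is a finite disjoint union of open cylinders. There is one about each simple closed geodesic of length $\ell<2\delta$. It is given by \eqref{cylinder}, and on it $\sinh\inj=\sinh(\ell/2)/\cos(\ell s/2\pi)$. There is also one in each cusp; it has area $2\sinh\delta$, and $\inj$ has no local minimum in it. On $M$ there are at most $3(\gamma-1)$ cylinders.
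\end{itemize}

From now on $(u,g)$ is as in Theorem \ref{thm:conv}. Since $\pt g$ is trace-free, the area form $dv:=dv_{g(t)}$ does not depend on $t$. Put
\[
r(x,t):=\inj_{g(t)}(x)^{1/2},\qquad V(t):=\|\pt g(t)\|_{L^2},\qquad \cl(t):=\int_t^TV.
\]
An embedded disc has area at most $4\pi(\gamma-1)$, so $r\leq C(\gamma)$. By \eqref{dissipation} and Cauchy--Schwarz,
\begin{equation}\label{length}
\cl(t)\leq\eta\,D(t)^{1/2}.
\end{equation}
For a tensor $Q$ we use the pointwise norm $|Q|_{C^l(g)}^2:=\sum_{j\leq l}|\nabla_g^jQ|_g^2$.

\begin{lemma}\label{lem:r}
The function $r$ is locally Lipschitz on $M\times[0,T)$. There are constants $C_l=C(l,\gamma)$ and $K_0=K_0(\gamma)$ such that, wherever the derivatives exist,
\[
\text{\rm(a)}\ \ |dr|_g\leq\frac r2,\qquad
\text{\rm(b)}\ \ |\pt g|_{C^l(g)}\leq C_l\,\frac Vr,\qquad
\text{\rm(c)}\ \ |\pt r|\leq K_0V.
\]
\end{lemma}

\begin{proof}
(a) Fix $t$, and lift $x$ to a point $\tilde x$ of the hyperbolic plane. Then $\inj(x)$ is the minimum of $\frac12d(\tilde x,\alpha\tilde x)$ over the deck transformations $\alpha\neq1$. By (H1), $\log\sinh\inj$ is a minimum of $1$-Lipschitz functions, and so is $1$-Lipschitz. As $\coth a\geq1/a$ for $a>0$, the function $\log\inj=2\log r$ is $1$-Lipschitz too.

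(b) Let $B=B(\tilde x,\frac12)$. We bound the multiplicity of the projection $B\to M$. If $y$ and $\alpha y$ both lie in $B$ and $\alpha\neq1$, then $d(\tilde x,\alpha\tilde x)<1$. So $\alpha$ is represented by a noncontractible loop at $x$ of length less than $1$. Such a loop stays in the $\frac12$-thin part, and hence in the cylinder of (H3) through $x$. All these $\alpha$ are therefore powers $\beta^m$ of one translation $\beta$. By (H1) and the inequality $\sinh(|m|a)\geq|m|\sinh a$,
\[
|m|\inj(x)\leq|m|\sinh\tfrac12d(\tilde x,\beta\tilde x)\leq\sinh\tfrac12d(\tilde x,\beta^m\tilde x)<1.
\]
The multiplicity is thus at most $1+2r^{-2}\leq Cr^{-2}$. The lift of $\pt g$ is the real part of a holomorphic quadratic differential, so interior estimates on $B$ give
$|\pt g|^2_{C^l(g)}(x)\leq C\int_B|\pt g|^2\leq Cr^{-2}V^2$.

(c) The number $2r(x,t)^2$ is the least $g(t)$-length of a noncontractible loop at $x$. It is therefore locally Lipschitz in $t$, uniformly in $x$. At a time where it is differentiable, let $\sigma$ be a shortest loop, with unit speed. The length of $\sigma$ is at least $2r^2$ at all times, with equality at this one. Hence the two derivatives agree:
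\[
4r\,\pt r=\frac12\int_\sigma\pt g(\sigma',\sigma').
\]
The loop has length $2r^2\leq C$, so by (a) the function $r$ is at least $r(x,t)/C$ along it. By (b), the integral is at most $CrV$ in absolute value.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:conv}]
By (c) and \eqref{length}, $r$ extends continuously to $M\times[0,T]$, and
\begin{equation}\label{unif}
|r(\cdot,t')-r(\cdot,t)|\leq K_0\cl(t)\qquad(t\leq t'\leq T).
\end{equation}
Write $r_T=r(\cdot,T)$. Then $F=\{r_T=0\}$ is closed, and it is nonempty because the metrics degenerate. By (H3), each $(M,g(t))$ has a point with $\inj\geq\frac12$, so $\cu$ is nonempty as well.

\emph{Convergence.} Let $\Omega\subset\cu$ be compact. Then $r$ has a positive lower bound on $\Omega\times[0,T]$, and (b) gives $|\pt g|_{C^l(g(t))}\leq C_{l,\Omega}V(t)$ on $\Omega$. The time derivative of the Levi-Civita connection is linear in $\nabla\pt g$. So every time-independent tensor $Q$ satisfies the standard pointwise inequality
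\begin{equation}\label{norms}
\Big|\pt|Q|^2_{C^l(g(t))}\Big|\leq C\,|\pt g|_{C^l(g(t))}\,|Q|^2_{C^l(g(t))}.
\end{equation}
As $V$ is integrable, the metrics $g(t)$ and their $C^l$ norms are uniformly equivalent on $\Omega$. Thus $\|\pt g\|_{C^l(\Omega,g(0))}\leq C_{l,\Omega}V$, where $V\in L^2(0,T)$. It follows that $t\mapsto g(t)$ is $\frac12$-H\"older continuous into $C^l(\Omega)$, up to $t=T$. The limit $h$ is a smooth hyperbolic metric on $\cu$ with area form $dv$.

\emph{Completeness.} Integrate (a) along a path in $\cu$ and let $t\upto T$. This shows that $\log r_T$ is $\frac12$-Lipschitz for $h$. A bounded subset of a component of $(\cu,h)$ therefore lies in some set $\{r_T\geq c\}$ with $c>0$, which is a compact subset of $\cu$. So $h$ is complete.

\emph{Topology.} By (H2), each component of $\cu$ is a closed surface $M_i$ of genus $\gamma_i$ with $n_i$ punctures, and
\[
\sum_i2\pi(2\gamma_i-2+n_i)=\Area(\cu)\leq\Area(M)=2\pi(2\gamma-2).
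\]
Every term is at least $2\pi$, so the sum is finite. No component is compact, because $M$ is connected and $F\neq\emptyset$. Hence $n_i\geq1$, which forces $\gamma_i<\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collars}]
\emph{The limit of the injectivity radius.} Put $\ci:=r_T^2$. In view of \eqref{unif}, we need only check that $\ci(x)=\inj_h(x)$ for $x\in\cu$. For each of our metrics, $2\inj(x)$ is the least length of a nonzero vector in $\exp_x^{-1}(x)$. Since $h$ is complete, $\exp_x^{g(t)}\to\exp_x^h$ smoothly on compact subsets of $T_xM$. The shortest such vectors for $g(t)$ subconverge to one for $h$ of length $2\ci(x)>0$, so $\inj_h(x)\leq\ci(x)$. Conversely, $\exp_x^h$ is a local diffeomorphism, so every such vector for $h$ is a limit of such vectors for $g(t)$. This gives the reverse inequality.

\emph{The short geodesics.} Choose $\delta_0$ so that $2\delta_0<\arsinh1$ and the $2\delta_0$-thin part of $(\cu,h)$ consists of cusps. Then $\ci$ has no local minimum with value in $(0,2\delta_0)$. Choose $t_0$ so that $|\inj_{g(t)}-\ci|<\delta_0/2$ for $t\geq t_0$, and fix such a $t$.

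Let $\sigma$ be a simple closed geodesic of $g(t)$ with length $\ell<2\delta_0$, and let $\Col$ be the component of the $2\delta_0$-thin part that contains it. We have $\ci<3\delta_0/2$ on $\sigma$ and $\ci>3\delta_0/2$ on $\partial\Col$. The minimum of $\ci$ over $\overline\Col$ is thus interior, and must be zero. So $\Col$ contains a point $x\in F$, and \eqref{unif} and \eqref{length} give
\[
\ell/2\leq r(x,t)^2\leq K_0^2\eta^2D(t).
\]
This is \eqref{lengths}. Conversely, $\inj_{g(t)}<\delta_0$ on $F$, so every point of $F$ lies in such a cylinder $\Col$.

The compact set $F\cap\Col$ is connected. Otherwise it is covered by disjoint open sets $W_1,W_2\subset\Col$ that both meet it. On the compact set $\overline\Col\setminus(W_1\cup W_2)$ we have $\ci\geq2\varepsilon$ for some $\varepsilon\in(0,\delta_0)$. For $t'$ close to $T$, the $\varepsilon$-thin part of $g(t')$ contains $F$ and avoids this compact set. It therefore has one component inside $W_1$ and another inside $W_2$. Their central geodesics are simple noncontractible curves in the cylinder $\Col$, so they are freely homotopic up to orientation. This is impossible for distinct closed geodesics of a hyperbolic metric.

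The geodesics shorter than $2\delta_0$ thus correspond bijectively to the components $F_j$ of $F$, and we label them accordingly. The bound on $k$ and the description of the thin parts are now (H3). Also $F_j\subset\Col_j(t,\delta)$ as soon as $\inj_{g(t)}<\delta$ on $F$.

\emph{The punctures.} Let $n$ be their number, and let $\delta\leq\delta_0$. By (H3), $\{\ci<\delta\}$ has area $\Area(F)+2n\sinh\delta$. This is continuous in $\delta$, so by uniform convergence it is the limit of the area of $\{\inj_{g(t)}<\delta\}$. The cylinder \eqref{cylinder} has area $2\ell\tan(\ell X/2\pi)$, which tends to $4\sinh\delta$ as $\ell\to0$. Hence
\[
\Area(F)+2n\sinh\delta=4k\sinh\delta\qquad\text{for all }\delta\leq\delta_0.
\]
It follows that $\Area(F)=0$ and $n=2k$.
\end{proof}

\begin{rmk}
We do not need the quantitative statement \cite[Theorem 1.7]{RTglobal}, but it follows from the same inequalities. Write $g(T)=h$. Suppose that $\lambda>0$ and $r(x,t_1)\geq\lambda\geq2K_0\cl(t_0)$, for some $0\leq t_0\leq t_1\leq T$. By \eqref{unif}, $r(x,\cdot)\geq\lambda/2$ on $[t_0,T]$. Then (b) and \eqref{norms} give
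\[
|g(t)-h|_{C^l(g(t_1))}(x)\leq C(l,\gamma)\,\cl(t)/\lambda\qquad(t_0\leq t<T).
\]
Let $\bar K=5K_0^2\eta^2$ and take $t_1\in\{t_0,T\}$. By \eqref{length}, the estimates of that theorem are the cases $\lambda^2=KD(t_0)$ with $K\geq\bar K$, and $\lambda^2=K(T-t_0)$ with $K\geq\bar K(E(t_0)-E(T))$. Its identity $F=\bigcap_t\{\inj_{g(t)}<KD(t)\}$, for $K\geq\bar K$, follows from \eqref{unif} and \eqref{length}. Here $D(t)>0$, since otherwise the flow would be stationary after time $t$.
\end{rmk}

\section{Analysis of the map}\label{sec:map}

We embed $N$ isometrically in a Euclidean space. In this section, constants $C$ may also depend on $\eta$ and $E_0:=E(0)$.

\subsection{A local energy estimate with moving cut-off}\label{sec:energy}

\begin{lemma}\label{lem:energy}
Let $\varphi:M\times[0,T)\to[0,1]$ be locally Lipschitz. Suppose that, for a constant $\Lambda$,
\begin{equation}\label{admissible}
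|d\varphi|_g\leq\Lambda\qquad\text{and}\qquad|\pt\varphi|+\varphi\,|\pt g|_g\leq\Lambda V
\end{equation}
almost everywhere. Then $E_\varphi(t):=\int\varphi(\cdot,t)\,d\mu_t$ has a limit $E_\varphi(T)$ as $t\upto T$, and
\begin{equation}\label{local}
|E_\varphi(t)-E_\varphi(T)|\leq E(t)-E(T)+C\Lambda D(t)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The density $e=\frac12|du|_g^2$ satisfies $\pt e=\langle d\pt u,du\rangle_g-\frac12\langle\pt g,u^*g_N\rangle_g$. Since $dv$ is fixed and $\pt u=\tau_g(u)$, integration by parts gives, for almost every $t$,
\[
E_\varphi'=\int_M\Big(-\varphi|\pt u|^2-\pt u\cdot du(\nabla\varphi)+e\,\pt\varphi-\tfrac12\varphi\langle\pt g,u^*g_N\rangle_g\Big)dv.
\]
Using $|u^*g_N|_g\leq2e$, \eqref{admissible} and \eqref{dissipation}, we find
\[
|E_\varphi'|\leq\|\pt u\|_{L^2}^2+\Lambda\sqrt{2E_0}\,\|\pt u\|_{L^2}+\Lambda E_0V\leq-E'+C\Lambda\sqrt{-E'}.
\]
Integrate over $[t,T)$ and apply Cauchy--Schwarz.
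\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
On a compact subset of $\cu$, the metrics $g(t)$ are uniformly equivalent to $h$, and $|\pt g|_g$ is bounded by a multiple of $V$. So every time-independent $\varphi\in C_c^\infty(\cu,[0,1])$ satisfies \eqref{admissible} for some $\Lambda$, and $\int\varphi\,d\mu_t$ converges. Since $\mu_t(M)\leq E_0$, the limit measure $\mu$ exists by density and the Riesz representation theorem.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $|\chi'|\leq2$. To prove \eqref{key1}, take
\[
\varphi_\lambda(x,t):=\chi\big(r(x,t)/\lambda\big).
\]
We have $r\leq2\lambda$ wherever $\chi'(r/\lambda)\neq0$, and $r\geq\lambda$ wherever $\varphi_\lambda\neq0$. The three inequalities of Lemma \ref{lem:r} therefore give
\[
|d\varphi_\lambda|_g\leq2,\qquad\varphi_\lambda|\pt g|_g\leq C_0V/\lambda,\qquad|\pt\varphi_\lambda|\leq2K_0V/\lambda.
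\]
So \eqref{local} holds with $\Lambda=C/\lambda$. As $t\upto T$, the cut-off converges uniformly to $\chi(r_T/\lambda)\in C_c(\cu)$. Hence $E_{\varphi_\lambda}(T)=\int\chi(r_T/\lambda)\,d\mu$, and this differs from $\mu(\cu)$ by at most
\[
\zeta(\lambda):=\mu(\{0<r_T<2\lambda\}).
\]
The same bound holds for $\varphi_{\lambda/2}$. Now \eqref{key1} follows from $\varphi_\lambda\leq\mathbf 1_{\{r\geq\lambda\}}\leq\varphi_{\lambda/2}$.

For \eqref{key2}, take $\psi_\lambda:=1-\chi(\dist_h(p,\cdot)/\lambda)$, extended by zero outside the component of $\cu$ containing $p$. These functions are supported in the fixed compact set $\overline{B_h(p,2)}\subset\cu$, so \eqref{local} holds with $\Lambda=C_p/\lambda$. The limits $\int\psi_\lambda\,d\mu$ and $\int\psi_{\lambda/2}\,d\mu$ differ from $\mu(\{p\})$ by at most $\zeta_p(\lambda):=\mu(B_h(p,2\lambda)\setminus\{p\})$. We conclude using $\psi_{\lambda/2}\leq\mathbf 1_{B_h(p,\lambda)}\leq\psi_\lambda$.

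Finally, $\zeta$ and $\zeta_p$ tend to zero because $\mu$ is finite and the sets defining them decrease to the empty set.
\end{proof}

\subsection{The map on the non-degenerate part}\label{sec:thick}

By the gap and removability theorems of \cite{SU}, there is $\varepsilon_*=\varepsilon_*(N)>0$ such that every nonconstant harmonic map from $S^2$, $\R^2$ or $\R\times S^1$ to $N$ has energy at least $\varepsilon_*$.

We also use the interior estimates for $\pt w-a^{ij}\partial_i\partial_jw=f$, where the coefficients are uniformly elliptic and H\"older continuous \cite[Chapters II and IV]{LSU}. They hold on any smaller parabolic cylinder with the same final time. Bounds on $\sup|w|$ and $\sup|f|$ give $W^{2,1}_q$ bounds for every $q<\infty$, and hence H\"older bounds for $w$ and $\nabla w$. If $f$ is H\"older continuous, the Schauder estimates give H\"older bounds for $\nabla^2w$.

\begin{lemma}\label{lem:reg}
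If $p\in\cu$ and $\mu(\{p\})<\varepsilon_*$, then $u(t)$ converges smoothly near $p$ as $t\upto T$.
\end{lemma}

\begin{proof}
Choose a closed coordinate disc $B=\{|x|\leq2\}\subset\cu$, centred at $p$, with $\mu(B)<\varepsilon_*$. If $A$ denotes the second fundamental form of $N$, with a suitable sign, then on $B$
\begin{equation}\label{pde}
\pt u-g^{ij}\partial_i\partial_ju=-g^{ij}\Gamma_{ij}^k\partial_ku+g^{ij}A(u)(\partial_iu,\partial_ju).
\end{equation}
By Section \ref{sec:metric}, the equation is uniformly parabolic, and $g$ and all its spatial derivatives are H\"older continuous on $B\times[0,T]$.

It suffices to bound $|\nabla u|$ on $\{|x|\leq1\}\times[0,T)$. Indeed, the right side of \eqref{pde} is then bounded, so $u$ and $\nabla u$ are H\"older continuous near $p$ up to time $T$. The Schauder estimates, applied successively to \eqref{pde} and its spatial derivatives, give the same for every spatial derivative of $u$.

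Suppose there is no such bound. Let $(x_n,t_n)$ maximise $(2-|x|)|\nabla u|$ over $B\times[0,T-\frac1n]$. The maxima $m_n$ tend to infinity, so $t_n\to T$ and $\lambda_n:=|\nabla u(x_n,t_n)|^{-1}\to0$. We may assume that $x_n\to x_\infty\in B$. The maps
\[
w_n(y,s):=u(x_n+\lambda_ny,\,t_n+\lambda_n^2s),\qquad|y|\leq m_n/2,\quad-t_n\lambda_n^{-2}\leq s\leq0,
\]
satisfy $|\nabla w_n|\leq2$ and $|\nabla w_n(0,0)|=1$. They solve \eqref{pde} with rescaled coefficients: the $g^{ij}$ converge to the constants $h^{ij}(x_\infty)$, and the Christoffel term gains a factor $\lambda_n$. By the linear estimates, a subsequence converges to a map $w$ on $\R^2\times(-\infty,0]$. The convergence is weak in $W^{2,1}_{q,loc}$, and locally uniform together with the spatial gradient. For each $R$, \eqref{dissipation} gives
\[
\int_{-R}^0\int_{|y|<R}|\partial_sw_n|^2\,dy\,ds\leq C_B\big(E(t_n-R\lambda_n^2)-E(T)\big)\to0.
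\]
So $w$ is independent of $s$, and is a harmonic map from the flat plane $(\R^2,h(x_\infty))$. It is smooth by elliptic regularity, and nonconstant since $|\nabla w(0)|=1$. By scale invariance, its energy is at most $\limsup_n\mu_{t_n}(B)\leq\mu(B)<\varepsilon_*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{thm:conv}]
For open $W\subset\subset\cu$, the lower and upper limits of $\mu_t(W)$ lie between $\mu(W)$ and $\mu(\overline W)$. Thus $S$ is the set of atoms of $\mu$. Near a point with $\mu(\{p\})<\varepsilon_*$, Lemma \ref{lem:reg} shows that $\mu$ has a smooth density. So every atom has mass at least $\varepsilon_*$, the set $S$ is finite, and $u(t)$ converges smoothly locally on $\cu\setminus S$ to a map $\bar u$. Moreover
\begin{equation}\label{mu}
\mu=\tfrac12|d\bar u|_h^2\,dv+\sum_{p\in S}\mu(\{p\})\,\delta_p .
\end{equation}
The map $\bar u$ is bounded and has finite energy, and points have zero capacity. Hence $\bar u\in H^1(\cu,h,N)$, and by conformal invariance it extends to maps $u_i\in H^1(M_i,N)$. The energy bound and convergence almost everywhere give weak convergence in $H^1_{loc}(\cu)$.
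\end{proof}

The sum of the squares of the two norms in \eqref{goodtimes} is integrable on $[0,T)$ by \eqref{dissipation}, whereas $(T-t)^{-1}$ is not. So there are times $t_n\upto T$ satisfying \eqref{goodtimes}. We fix them, write $\kappa_n:=(T-t_n)^{1/2}$, and pass to subsequences without relabelling. If $g=\rho^2g_0$ on some region, then $\tau_{g_0}=\rho^2\tau_g$ and $dv_{g_0}=\rho^{-2}dv_g$. Consequently, on regions of $(M,g(t_n))$ where $\rho\leq C\kappa_n$,
\begin{equation}\label{tension}
\|\tau_{g_0}(u(t_n))\|_{L^2(g_0)}\leq C\kappa_n\|\tau_g(u)(t_n)\|_{L^2(M,g(t_n))}\to0.
\end{equation}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:bubbles}]
The energy densities converge locally uniformly off $S$. Hence
\begin{equation}\label{sets}
\mu_t(\Omega)\to\mu(\Omega)\qquad\text{for Borel sets $\Omega\subset\subset\cu$ with $S\cap\partial\Omega=\emptyset$},
\end{equation}
as one sees by writing $\mathbf 1_\Omega$ as a function in $C_c(\cu)$ plus a function vanishing near $S$. The sets $\delta\thick(\cu,h)$ are compact and exhaust $\cu$, so $E_{thick}=\mu(\cu)$.

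Let $p\in S$. For each $a>1$, all $t$ close to $T$ and all $R\leq1$,
\[
B_h(p,R/a)\subset B_{g(t)}(p,R)\subset B_h(p,aR).
\]
By \eqref{mu} and \eqref{sets}, both inner limits in the first line of \eqref{balls} equal $\mu(B_h(p,R))$ for small $R$, and this tends to $\mu(\{p\})$. Next take $\lambda$ in \eqref{key2} to be a fixed multiple of $(T-t)^{1/2}$. The right side tends to zero, so the same inclusions give
\begin{equation}\label{parabolic}
\mu_t\big(B_{g(t)}(p,\nu(T-t)^{1/2})\big)\to\mu(\{p\})\qquad\text{for every }\nu>0.
\end{equation}

Let $\pi_n$ be a locally isometric covering of $(M,g(t_n))$ by the Poincar\'e disc, with $\pi_n(0)=p$. It is injective on a fixed neighbourhood of $0$, because $p\in\cu$. Define $w_n(z):=u(\pi_n(\kappa_nz),t_n)$ on the flat unit disc. For large $n$ the conformal factor of this chart is at most $3\kappa_n$, so \eqref{tension} holds and Theorem \ref{thm:classical} applies. The disc $\{|z|<\nu\}$ corresponds to the ball of radius $2\artanh(\nu\kappa_n)$ about $p$. By \eqref{parabolic},
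\[
E(w_n,\{|z|<\nu\})\to\mu(\{p\})>0\qquad\text{for every }\nu\in(0,1].
\]
No energy remains on annuli, so $w_\infty$ is constant and $Z=\{0\}$. The energy identity in Theorem \ref{thm:classical} now reads $\sum_lE(\omega_{p,l})=\mu(\{p\})$. The scales of these bubbles in $M$ are comparable to $\kappa_n\lambda_n^l=o(\kappa_n)$. This proves \eqref{balls}. Inserting the masses into \eqref{mu} and \eqref{sets} gives \eqref{compactsets} and \eqref{thick}; the last equality in \eqref{thick} is conformal invariance.
\end{proof}

\begin{rmk}
Sections \ref{sec:energy} and \ref{sec:thick} do not use $F\neq\emptyset$. They therefore also cover finite-time singularities at which the metric does not degenerate, as in \cite[Proposition 3.3]{RTglobal}.
\end{rmk}

\subsection{The energy lost down the collars}\label{sec:thin}

\begin{proof}[Proof of part 2 of Theorem \ref{thm:bubbles}]
Since $E_{thick}=\mu(\cu)$ and $\mu_t(M)=E(t)$, taking complements in \eqref{key1} gives
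\[
\big|\mu_t\big(\lambda^2\thin(M,g(t))\big)-E_{thin}\big|\leq2\big(E(t)-E(T)\big)+C\frac{D(t)^{1/2}}{\lambda}+\zeta(\lambda).
\]
For $\lambda^2=T-t$ the right side tends to zero as $t\upto T$. For $\lambda^2=KD(t)$ it tends to $CK^{-1/2}$. This choice is allowed because $D(t)>0$; otherwise the flow would be stationary after time $t$ and could not degenerate. Both equalities in \eqref{thin} follow.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{thm:bubbles}]
Fix $j$, and let $w_n$ be the restriction of $u(t_n)$ to $\Col_j(t_n,\kappa_n)=(-X_n,X_n)\times S^1$. By \eqref{lengths} we have $\ell_j(t_n)=o(\kappa_n)$, so $X_n\to\infty$. By (H3), $\pi\rho\leq\sinh\inj\leq\sinh\kappa_n$ on this cylinder. Hence $\|\tau_{g_0}(w_n)\|_{L^2}\to0$ by \eqref{tension}.

Consider, along any subsequence, finite families of sequences $s_n^m\in(-X_n,X_n)$ with two properties. Their distances from each other and from $\pm X_n$ tend to infinity, and each translate $w_n(s_n^m+\cdot\,,\cdot)$ converges as in Theorem \ref{thm:classical} to a nontrivial limit. The empty family is allowed. Each member accounts for energy at least $\varepsilon_*$, so a family has at most $E_0/\varepsilon_*$ members. Choose a subsequence and a family of the largest possible size. After passing to a further subsequence, order its members and adjoin $\pm X_n$.

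Suppose that \eqref{curves} fails. Then along a subsequence there are $s_n$, whose distances from all the $s_n^m$ tend to infinity, such that $\osc(w_n;\{s_n\}\times S^1)$ is bounded away from zero. Apply Theorem \ref{thm:classical} to $w_n(s_n+\cdot\,,\cdot)$. If the limit were trivial, these maps would converge to a constant in $H^2_{loc}$, and hence locally uniformly. The oscillation bound excludes this. So $s_n$ can be added to the family, contrary to maximality. Repeating the argument for each of the $k$ collars completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bea} A.~F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem{BW} M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil--Petersson curvatures}, arXiv:1908.02535.

\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

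\bibitem{DLL} W. Ding, J. Li and Q. Liu, \emph{Evolution of minimal torus in Riemannian manifolds}, Invent. Math. 165 (2006), 225--242.

\bibitem{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. 3 (1995), 543--554.

\bibitem{Hum} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves}, Birkh\"auser, 1997.

\bibitem{HRT} T. Huxol, M. Rupflin and P.~M. Topping, \emph{Refined asymptotics of the Teichm\"uller harmonic map flow into general targets}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1502.05791.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LW} F. Lin and C. Wang, \emph{Energy identity of harmonic map flows from surfaces at finite singular time}, Calc. Var. Partial Differential Equations 6 (1998), 369--380.

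\bibitem{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math. 50 (1997), 295--310.

\bibitem{RR} C. Robertson and M. Rupflin, \emph{Finite-time degeneration for variants of Teichm\"uller harmonic map flow}, J. London Math. Soc. 102 (2020), 535--556.

\bibitem{Rup} M. Rupflin, \emph{Flowing maps to minimal surfaces: existence and uniqueness of solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 349--368.

\bibitem{RT} M. Rupflin and P.~M. Topping, \emph{Flowing maps to minimal surfaces}, Amer. J. Math. 138 (2016), 1095--1115.

\bibitem{RTnonpos} M. Rupflin and P.~M. Topping, \emph{Teichm\"uller harmonic map flow into nonpositively curved targets}, J. Differential Geom. 108 (2018), 135--184.

\bibitem{RThor} M. Rupflin and P.~M. Topping, \emph{Horizontal curves of hyperbolic metrics}, Calc. Var. Partial Differential Equations 57 (2018), article 106.

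\bibitem{RTglobal} M. Rupflin and P.~M. Topping, \emph{Global weak solutions of the Teichm\"uller harmonic map flow into general targets}, Anal. PDE 12 (2019), 815--842; arXiv:1709.01881.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{Sch} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in Seminar on nonlinear partial differential equations, Springer, 1984, 321--358.

\bibitem{Struwe85} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{Struwe88} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988), 485--502.

\bibitem{Top} P.~M. Topping, \emph{Winding behaviour of finite-time singularities of the harmonic map heat flow}, Math. Z. 247 (2004), 279--302.

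\bibitem{Wu} Y. Wu, \emph{A new uniform lower bound on Weil--Petersson distance}, arXiv:2005.09196.

\end{thebibliography}

\end{document}
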